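\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{mtheorem}{Theorem}
\renewcommand{\themtheorem}{\Alph{mtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Cone}{\mathrm{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A maximum principle for the IIB system on the conifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Foscolo and Garcia-Fernandez constructed 1-parameter families of non-K\"ahler
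solutions of the IIB system on the deformed conifold and on exterior domains of
the conifold. In each family the Chamseddine--Volkov/Maldacena--Nu\~nez solution
separates the asymptotically conical members from the incomplete ones.

We give a short, self-contained proof of these results. The difference between
any solution of the relevant ODE and the explicit one satisfies a homogeneous
second-order equation whose coefficients have a sign. A maximum principle then
decides the fate of every member of both families at once.
\end{abstract}

\maketitle

\section{Introduction}

Reid \cite{Reid} asked whether Calabi--Yau 3-folds are all linked by conifold
transitions. Such a transition can destroy the K\"ahler property, and this has
prompted a search for canonical non-K\"ahler metrics on the manifolds involved
\cite{FLY}. One candidate comes from string theory \cite{Strominger,GMPT}. An
$\SU(3)$--structure $(\omega,\Omega)$ and a function $\phi$, the
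\emph{dilaton}, on a 6-manifold solve the \emph{IIB system} if
\begin{equation}\label{eq:IIB}
d(e^{-2\phi}\Omega)=0,\qquad d(e^{-2\phi}\omega^2)=0,\qquad dd^c\omega=0.
\end{equation}
The basic example is the Calabi--Yau cone structure
$(\omega_\Cone,\Omega_\Cone)$ on the conifold $\Cone$ \cite{CdlO}, with
constant dilaton. We write $r$ for the distance from the vertex of $\Cone$.

On the smoothing $T^*S^3$ of $\Cone$ there is an explicit non-K\"ahler
solution, the \emph{CV--MN solution} of Chamseddine--Volkov \cite{CV} and
Maldacena--Nu\~nez \cite{MN}. A family of $\SU(2)^2$--invariant deformations of
it was studied by series expansions and numerically in \cite{BGMPZ,CNP,MM}.
The rigorous theory is due to Foscolo and Garcia-Fernandez \cite{FGF}, whose
main results are the two theorems below. Podest\`a and Raffero \cite{PR}
independently obtained a version of the first, by a proof which \cite{FGF}
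describes as essentially equivalent. The identifications of cohomology groups
with $\R$ are fixed in Section~\ref{sec:ansatz}, and the types of end in
Definition~\ref{def:ends}.

\begin{mtheorem}\label{thm:A}
Let $\kappa>0$ and $\alpha'\neq0$, and put
$p_*=\frac14\log\bigl(|\alpha'|^3/4\kappa^2\bigr)$.
\begin{enumerate}
\item For each $p\in\R$, a neighbourhood of the zero-section of $T^*S^3$
carries a smooth invariant solution $(\omega_p,\Omega_p,\phi_p)$ of
\eqref{eq:IIB} with $[e^{-2\phi_p}\Omega_p]=\kappa$, $[d^c\omega_p]=\alpha'$
and $\phi_p=p$ on the zero-section.
\item If $p>p_*$, it extends to a complete solution on $T^*S^3$ asymptotic to
$(\omega_\Cone,\Omega_\Cone,\phi_\infty)$, where $\phi_\infty\in\R$ is a
strictly increasing function of $p$.
\item If $p=p_*$, it extends to a complete solution with a complete CV--MN end.
\item If $p<p_*$, it is incomplete: the dilaton tends to $-\infty$ at finite
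distance.
\end{enumerate}
\end{mtheorem}

\begin{mtheorem}\label{thm:B}
Let $b\in\R$ and $\alpha'\ne0$, and put $R_0=e^{-2b/(9\alpha')}$ and
$R(q)=R_0\exp(-e^q/6)$.
\begin{enumerate}
\item For each $q\in\R$, some annulus $\{R(q)<r<R'\}\subset\Cone$ carries an
invariant solution $(\omega_q,\Omega_q,\phi_q)$ of \eqref{eq:IIB} with an
incomplete CV--MN end of parameter $e^q$ along $\{r=R(q)\}$. It satisfies
$e^{-2\phi_q}\Omega_q=\Omega_\Cone$, $[d^c\omega_q]=\alpha'$,
$d\omega_q=d\sigma$ and $[\omega_q-\sigma]=b$, for an explicit $2$-form
$\sigma$ independent of $q$.
\item If $q>0$, it extends to a forward complete solution on $\{r>R(q)\}$
asymptotic to $(\omega_\Cone,\Omega_\Cone,\phi_\infty)$, where
$\phi_\infty\in\R$ is a strictly increasing function of $q$.
\item If $q=0$, it extends to a forward complete solution on $\{r>R(0)\}$ with
a complete CV--MN end.
\item If $q<0$, it is forward incomplete: the dilaton tends to $-\infty$ at
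finite distance.
\end{enumerate}
\end{mtheorem}

The purpose of this paper is to simplify the proof. Both theorems concern a
second-order ODE for one function $P(x)$, and the CV--MN solution is $P=x$. In
\cite{FGF} the growth of $P$ is controlled through the ratios
$x^{1+\delta}/P$. Their monotonicity is obtained in two stages from asymptotic
expansions, and Theorem~\ref{thm:B} needs several further comparison and
continuation results. We look instead at the \emph{difference} $w=P-x$. The
ODE can be rewritten exactly as
\[
w''=A\,(Bw-w'),\qquad A,B>0,\qquad B\ge1\ \text{ for }x\geq1 .
\]
It follows at once that $|w|$ increases, and that its slope is bounded away
from zero for $x\ge1$. Below the CV--MN solution this is incompatible with
positivity of the metric for large $x$. Above it, the same bound forces conical
growth. No estimate on $A$ is needed, and the argument is the same for the two
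complex structures and the two sides of the threshold.

We also shorten the passage between geometry and the ODE. Viewing $T^*S^3$ as
$\mathrm{SL}(2,\C)$, we write the solutions in terms of globally defined forms,
so that no criterion for smooth extension over a singular orbit is required.
The proofs of Theorems~\ref{thm:A} and~\ref{thm:B} use no result from
\cite{FGF} or \cite{PR}. For completeness we also deduce the following
consequence, found in both papers.

\begin{mtheorem}\label{thm:C}
The solutions of Theorem~\ref{thm:A}(ii) have Bismut holonomy $\SU(3)$. For
fixed $\kappa$ and $\alpha'$, no two of them are homothetic as Hermitian
manifolds.
\end{mtheorem}

\begin{remark*}
Several ingredients are borrowed. The ansatz is that of \cite{FGF}, and the ODE
in the form \eqref{eq:master} is the ``master equation'' of
Hoyos--N\'u\~nez--Papadimitriou \cite[(3.20)]{HNP}. The global expression for
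the non-closed part of $\omega$ is a matrix version of a formula of
Herzog--Klebanov--Ouyang \cite[(70)]{HKO}. The variables used at the
zero-section are those of \cite{PR}. The comparison of two solutions in
Proposition~\ref{prop:order}, and the idea of deducing conical asymptotics from
integrability of $\phi'$, come from \cite{FGF}. The classification of all
invariant solutions given in \cite{FGF} is not part of the theorems above, and
we do not reprove it.
\end{remark*}

\subsection*{Plan of the paper}
Section~\ref{sec:equations} shows that solutions of the ODE give solutions of
\eqref{eq:IIB}. Section~\ref{sec:explicit} contains the equation for $w$ and
the model ends. Local solutions are constructed in Section~\ref{sec:local}. In
Section~\ref{sec:global} we prove the maximum principle and the three theorems.

\section{The equations}\label{sec:equations}

In this section we set up an ansatz covering both complex structures and reduce
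\eqref{eq:IIB} to a single ODE. A prime denotes $d/dx$, except in the constants
$\alpha'$ and $R'$.

\subsection{Cohomogeneity one ansatz}\label{sec:ansatz}

For $\eps\in\{0,1\}$ let $M_\eps$ be the manifold of non-zero complex
$2\times2$ matrices of determinant $\eps$. Thus $M_0$ is the conifold without
its vertex, and $M_1=\mathrm{SL}(2,\C)\simeq T^*S^3$ has zero-section $\SU(2)$.
The singular value decomposition
\[
Z=e^{x/2}\,U\begin{pmatrix}1&0\\0&t\end{pmatrix}\tilde U^{-1},\qquad
t=\eps e^{-x},\qquad U,\tilde U\in\SU(2),
\]
identifies $M_0$ with $\R\times\Sigma$ and $M_1\setminus\SU(2)$ with
$(0,\infty)\times\Sigma$, where
$\Sigma=\SU(2)^2/\triangle\mathrm U(1)\simeq S^2\times S^3$. Write
\[
U^{-1}dU=\begin{pmatrix}i\eta_1&\bar\theta_1\\-\theta_1&-i\eta_1\end{pmatrix},
\qquad
\tilde U^{-1}d\tilde U=
\begin{pmatrix}i\tilde\eta_1&\theta_2\\-\bar\theta_2&-i\tilde\eta_1\end{pmatrix},
\]
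and define real invariant forms on $\Sigma$ by $\eta=\eta_1-\tilde\eta_1$ and
\[
\beta_0=\tfrac i2(\theta_1\wedge\bar\theta_1-\theta_2\wedge\bar\theta_2),\quad
\beta_1=\tfrac i2(\theta_1\wedge\bar\theta_1+\theta_2\wedge\bar\theta_2),\quad
\beta_2+i\beta_3=\theta_1\wedge\theta_2 .
\]
Then $\beta_j\wedge\beta_l=0$ for $j\ne l$, and the Maurer--Cartan equations
give
\[
d\eta=2\beta_1,\qquad d\beta_0=0,\qquad d\beta_2=-2\eta\wedge\beta_3,\qquad
d\beta_3=2\eta\wedge\beta_2 .
\]
The form $\chi=2\eta\wedge\beta_0$ is closed, and $\chi\wedge\beta_0$ is a
volume form on $\Sigma$. We identify $H^2(\Sigma;\R)$ and
$H^3(\Sigma;\R)\simeq H^3(T^*S^3;\R)$ with $\R$ by taking $[\frac23\beta_0]$
and $[\chi]$ as units.

Differentiating $Z$ gives
\begin{equation}\label{eq:dZ}
U^{-1}dZ\,\tilde U=e^{x/2}
\begin{pmatrix}\zeta_0&-\sqrt{1-t^2}\,\zeta_2\\
-\sqrt{1-t^2}\,\zeta_1&-t\zeta_0\end{pmatrix},
\end{equation}
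where
\[
\zeta_0=\tfrac12dx+i\eta,\qquad
\zeta_1=\frac{\theta_1-t\bar\theta_2}{\sqrt{1-t^2}},\qquad
\zeta_2=\frac{\theta_2-t\bar\theta_1}{\sqrt{1-t^2}} .
\]
So the $\zeta_j$ span the $(1,0)$-forms. We let the complex structure $J$ act
on forms as an algebra automorphism with $Jdx=2\eta$ and $J\eta=-\frac12dx$.
Then $d^c=Jd$ on functions and on $(1,1)$-forms.

We will use the functions
\[
V=\tfrac12(e^x-\eps e^{-x}),\qquad h=\frac{V'}V=\frac{1+t^2}{1-t^2},\qquad
k=\frac\eps V=\frac{2t}{1-t^2},\qquad Q=xh-1 .
\]
From $h^2-k^2=1$, $h'=-k^2$ and $k'=-hk$ we get
\begin{equation}\label{eq:Q}
Q'+hQ=x,\qquad hQ'+k^2Q=1,\qquad (kx)'=-kQ .
\end{equation}
Moreover
\begin{equation}\label{eq:Qbounds}
h\ge1,\qquad 0<Q'\le1,\qquad x-1\le Q<x .
\end{equation}
This is clear if $\eps=0$, since then $Q=x-1$. If $\eps=1$, then
$Q=x\coth x-1$ is even and analytic with $Q(0)=0$, and
$Q'=(\sinh2x-2x)/(2\sinh^2x)>0$ for $x>0$. Hence $Q>0$, and the second identity
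in \eqref{eq:Q} gives $Q'<1$.

Put $E_j=\frac i2\zeta_j\wedge\bar\zeta_j$, $\gamma=h\beta_0+k\beta_3$ and
$\nu=k\beta_0+h\beta_3$. Expanding, we find
\[
E_0=\tfrac12dx\wedge\eta,\qquad E_1+E_2=\beta_1,\qquad E_1-E_2=\gamma,\qquad
\zeta_1\wedge\zeta_2=\beta_2+i\nu .
\]
In particular $J$ fixes $\beta_1$ and $\gamma$, and changes the sign of
$\beta_2$ and $\nu$. The $(3,0)$-form
\begin{equation}\label{eq:Psi}
\Psi=-2V\zeta_0\wedge\zeta_1\wedge\zeta_2
=\eps\chi-d\bigl(V'\beta_2+iV\beta_3+i\eps x\beta_0\bigr)
\end{equation}
is closed, and $[\Psi]=\eps$. On $M_0$ the cone structure is
\begin{equation}\label{eq:cone}
\omega_\Cone=\tfrac13d(r^2\eta)=\tfrac23r^2\bigl(\tfrac23E_0+E_1+E_2\bigr),
\qquad
\Omega_\Cone=-\tfrac49r^3\,\zeta_0\wedge\theta_1\wedge\theta_2,
\end{equation}
where $x-3\log r$ is a constant that we are free to choose.

\subsection{The ODE}

Call a function $P(x)$ \emph{admissible} if $P'>0$ and $P>|Q|$. Given such a
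function and constants $\kappa>0$, $\alpha'\ne0$, set $D=P^2-Q^2$,
$N=4\kappa^2/|\alpha'|^3$ and
\begin{equation}\label{eq:ansatz}
\omega=\tfrac12|\alpha'|\,d(P\eta)+\alpha'Q\gamma,\qquad
\Omega=\kappa e^{2\phi}\Psi,\qquad e^{4\phi}=\frac{P'D}{NV^2}.
\end{equation}
For $\alpha'>0$ this says that
\begin{equation}\label{eq:diagonal}
\omega=|\alpha'|\bigl(P'E_0+(P+Q)E_1+(P-Q)E_2\bigr),\qquad
\Omega=-\sqrt{|\alpha'|^3P'D}\;\zeta_0\wedge\zeta_1\wedge\zeta_2 ,
\end{equation}
and for $\alpha'<0$ the same holds with $E_1$ and $E_2$ exchanged. Hence
$(\omega,\Omega)$ is an $\SU(3)$--structure. Its radial line element is
$\frac12\sqrt{|\alpha'|P'}\,dx$.

\begin{prop}\label{prop:ODE}
Let $P$ be an admissible solution of
\begin{equation}\label{eq:master}
\frac{P''}{P'}=2h-\frac{P'+Q'}{P-Q}-\frac{P'-Q'}{P+Q}.
\end{equation}
Then \eqref{eq:ansatz} solves the IIB system, with
$[e^{-2\phi}\Omega]=\eps\kappa$, $[d^c\omega]=\alpha'$ and
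\begin{equation}\label{eq:phi}
\phi'=-QQ'/D .
\end{equation}
\end{prop}

\begin{proof}
The claims about $e^{-2\phi}\Omega$ follow from \eqref{eq:Psi}. Next, we have
$d\gamma=-k\,dx\wedge\nu+2k\,\eta\wedge\beta_2$, so by \eqref{eq:Q}
\begin{align*}
Jd(Q\gamma)&=2\eta\wedge(Q'\gamma+kQ\nu)+kQ\,dx\wedge\beta_2\\
&=2\eta\wedge(\beta_0+kx\beta_3)+kQ\,dx\wedge\beta_2=\chi-d(kx\beta_2).
\end{align*}
Thus $d^c\omega=\alpha'\bigl(\chi-d(kx\beta_2)\bigr)$ is closed and has class
$\alpha'$. Finally,
\[
(\alpha')^{-2}\omega^2=P'\,dx\wedge\eta\wedge(P\beta_1\pm Q\gamma)+D\beta_1^2,
\]
and $dx\wedge\eta\wedge\gamma$ is closed. Therefore
\[
(\alpha')^{-2}d(e^{-2\phi}\omega^2)
=\bigl((e^{-2\phi}D)'-2e^{-2\phi}PP'\bigr)\,dx\wedge\beta_1^2,
\]
which vanishes exactly when \eqref{eq:phi} holds. Since
$4\phi'=P''/P'+D'/D-2h$, equation \eqref{eq:phi} is equivalent to
$P''/P'=2h-2(PP'+QQ')/D$, and this is \eqref{eq:master}.
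\end{proof}

\begin{remark*}
In the notation of \cite{FGF}, $x$ is a translate of $3s$, while
$u=\frac32|\alpha'|P$ and $u_0=\frac32\alpha'Q$. The constant $\kappa$ in the
ODE of that paper is $\frac92$ times the class $[e^{-2\phi}\Omega]$ in our
units.
\end{remark*}

\section{Explicit solutions}\label{sec:explicit}

We now rewrite \eqref{eq:master} in a form that exhibits the CV--MN solution
and measures the deviation from it.

\begin{lemma}\label{lem:key}
An admissible function $P$ solves \eqref{eq:master} if and only if $w=P-x$
satisfies
\begin{equation}\label{eq:key}
w''=A\,(Bw-w'),\qquad A=\frac{2PP'}{D},\qquad B=h+\frac QP .
\end{equation}
The coefficients $A$ and $B$ are positive, and $B\ge1$ for $x\ge1$.
\end{lemma}

\begin{proof}
Using $Q'+hQ=x$ and then $Q=xh-1$, equation \eqref{eq:master} becomes
\[
\frac{DP''}{2P'}=hD-PP'-QQ'=hP^2-xQ-PP'=(hP+Q)(P-x)-P(P'-1).
\]
The inequalities follow from $|Q|<P$ and \eqref{eq:Qbounds}.
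\end{proof}

In particular $P=x$ is a solution. It is admissible for $x>0$ if $\eps=1$, and
for $x>\frac12$ if $\eps=0$. This is the CV--MN solution. Its geometry is
described by the model metrics
\[
g_c=d\tau^2+4\sqrt{|\alpha'|}\,\tau\,|\theta_1|^2
+|\alpha'|\bigl(\eta^2+c\,|\theta_2|^2\bigr),\qquad c>0,
\]
on $(0,\infty)\times\Sigma$, in which $\theta_1$ and $\theta_2$ are exchanged
if $\alpha'<0$. The two CV--MN notions below are those of \cite{FGF}.

\begin{definition}\label{def:ends}
Consider an end of a solution with metric $g$. We call it
\begin{enumerate}
\item a \emph{complete CV--MN end} if $|g-g_1|_{g_1}\to0$ and $e^\phi\to0$ as
$\tau\to\infty$;
\item an \emph{incomplete CV--MN end of parameter $c$} if $|g-g_c|_{g_c}\to0$
as $\tau\to0$;
\item \emph{asymptotic to $(\omega_\Cone,\Omega_\Cone,\phi_\infty)$} if, after
identifying it with the end of $\Cone$, the $j$th covariant derivatives of
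$\omega-\omega_\Cone$, $\Omega-\Omega_\Cone$ and $\phi-\phi_\infty$ are
$O(r^{-2-j}\log r)$ in the cone metric for all $j\ge0$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:CVMN}
The solution $P=x$ has a complete CV--MN end.
\end{lemma}

\begin{proof}
We have $P'=1$, $P+Q=2x-1+O(xe^{-2x})$ and $P-Q=1+O(xe^{-2x})$, while
$\zeta_j=\theta_j+O(e^{-x})$ for $j=1,2$. With
$\tau=\frac12\sqrt{|\alpha'|}\,(x-\frac12)$, formula \eqref{eq:diagonal} gives
$g-g_1=O(xe^{-x})$. Also $e^{4\phi}=O(xe^{-2x})$.
\end{proof}

\section{Local solutions}\label{sec:local}

In this section we construct, for each $\eps$, a family of local solutions
$P_c$ of \eqref{eq:master} indexed by $c>0$. The tool is an elementary case of
the classical theory of singular initial value problems, \emph{cf.}\ \cite{EW}.
We include the standard proof.

\begin{lemma}\label{lem:BB}
Let $F(s,z)\in\R^n$ be real analytic near $(0,z_0)\in\R\times\R^n$. Suppose
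that $F(0,z_0)=0$ and that $L=\partial_zF(0,z_0)$ is diagonalisable with real
eigenvalues $\le0$. Then $s\,dz/ds=F(s,z)$ has a unique analytic solution near
$s=0$ with $z(0)=z_0$. If $F$ is even in $s$, so is $z$.
\end{lemma}

\begin{proof}
Assume $z_0=0$ and write $F=Lz+G$, so that $G=O(|s|+|z|^2)$ and
$\partial_zG=O(|s|+|z|)$. The matrices $\lambda^{-L}$ are bounded for
$0<\lambda\le1$. Give the holomorphic maps $z\colon\{|s|<\delta\}\to\C^n$
vanishing at $0$ the norm $\sup|z(s)/s|$. On the ball of radius $K$, the
operator
\[
z\longmapsto\int_0^1\lambda^{-L}\,G\bigl(\lambda s,z(\lambda s)\bigr)\,
\frac{d\lambda}{\lambda}
\]
is bounded by $C(1+K^2\delta)$ and has Lipschitz constant at most
$C(1+K)\delta$. For $K=2C$ and $\delta$ small it is a contraction of the ball,
and its fixed point solves the equation. As $m-L$ is invertible for every
integer $m\ge1$, the Taylor coefficients of a solution are determined
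recursively. This gives uniqueness, and hence reality and evenness.
\end{proof}

\subsection{Solutions near the zero-section}

\begin{prop}\label{prop:local1}
Let $\eps=1$, $c>0$ and $x_c=0$. Equation \eqref{eq:master} has a unique
analytic solution $P_c$ near $0$ with $P_c(0)=0$ and $P_c'(0)=c$. It is odd,
and admissible for small $x>0$. The associated solution of the IIB system
extends smoothly over the zero-section, where $e^{4\phi}=c^3/N$.
\end{prop}

\begin{proof}
For $X=P/x$ and $Y=P'$ the equation reads
\[
xX'=Y-X,\qquad xY'=2Y\Bigl(xh-\frac{XY+QQ'/x}{X^2-Q^2/x^2}\Bigr).
\]
The right-hand side is analytic and even in $x$, and at $x=0$ it equals
$\bigl(Y-X,\,2Y(1-Y/X)\bigr)$. This vanishes at $(c,c)$, where its Jacobian
$\left(\begin{smallmatrix}-1&1\\2&-2\end{smallmatrix}\right)$ has eigenvalues
$0$ and $-3$. Lemma~\ref{lem:BB} produces $P_c$, and admissibility follows from
$Q=O(x^2)$.

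For smoothness, consider on $\mathrm{SL}(2,\C)$ the function
$\rho=\frac12\tr ZZ^*=\cosh x$ and the forms $\mu=Z^{-1}dZ$ and
$\tilde\mu=dZ\,Z^{-1}$. We have $d^c\rho=2V\eta$, and \eqref{eq:dZ} gives
\[
\Psi=\mu_{11}\wedge\mu_{12}\wedge\mu_{21},\qquad
V^2\gamma=\tfrac i8\tr\bigl(\mu\wedge\mu^*-\tilde\mu\wedge\tilde\mu^*\bigr).
\]
(Both right-hand sides are $\SU(2)^2$--invariant, so it suffices to compute at
$U=\tilde U=1$.) Thus $\Psi$ extends to a holomorphic volume form, and
$V^2\gamma$ extends to a smooth form that vanishes along $\SU(2)$. Now
\[
\omega=\tfrac14|\alpha'|\,d\Bigl(\frac PV\,d^c\rho\Bigr)
+\alpha'\frac Q{V^2}\,(V^2\gamma).
\]
The functions $P/V$, $Q/V^2$ and $P'D/V^2$ are even and analytic in $x$, hence
analytic in $\rho$, and the last equals $c^3$ at $x=0$. So $\omega$, $\phi$ and
$\Omega$ are smooth. Along $\SU(2)$ we have $d\rho=0$, and therefore
$\omega=\frac14|\alpha'|c\,dd^c\rho>0$. The algebraic and differential
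conditions hold there by continuity.
\end{proof}

\subsection{Solutions with an incomplete CV--MN end}

\begin{prop}\label{prop:local0}
Let $\eps=0$, $c>0$ and $x_c=1-\frac c2$. Equation \eqref{eq:master} has a
unique analytic solution $P_c$ near $x_c$ with $P_c(x_c)=-Q(x_c)=\frac c2$ and
$P_c'(x_c)=1$. It is admissible for small $x-x_c>0$, and the associated
solution of the IIB system has an incomplete CV--MN end of parameter $c$.
\end{prop}

\begin{proof}
For $s=x-x_c$, $X=(P+Q)/s$ and $Y=P'$ the equation reads
\[
sX'=Y+1-X,\qquad sY'=Y\Bigl(2s-\frac{s(Y+1)}{c+s(X-2)}-\frac{Y-1}X\Bigr).
\]
At $s=0$ the right-hand side vanishes at $(2,1)$, where its Jacobian
$\left(\begin{smallmatrix}-1&1\\0&-1/2\end{smallmatrix}\right)$ has eigenvalues
$-1$ and $-\frac12$. Lemma~\ref{lem:BB} produces a solution with
\[
P'=1+O(s),\qquad P+Q=2s+O(s^2),\qquad P-Q=c+O(s^2).
\]
With $\tau=\frac12\sqrt{|\alpha'|}\,s$, formula \eqref{eq:diagonal} gives
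$|g-g_c|_{g_c}=O(\tau)$.
\end{proof}

\section{Forward complete solutions}\label{sec:global}

From now on $\eps$ is arbitrary, and $P=P_c$ is continued to the maximal
interval $(x_c,T_c)$ on which it is an admissible solution. By uniqueness,
$P_1=x$ and $T_1=\infty$. We have to determine what happens for $c\ne1$.

\subsection{The maximum principle}

\begin{prop}\label{prop:max}
Let $c\ne1$ and $v=\operatorname{sgn}(c-1)\,(P_c-x)$. Then $v>0$ and $v'>0$ on
$(x_c,T_c)$. If $T_c=\infty$, there is $\delta>0$ such that $v'>\delta$ on
$[1,\infty)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:key}, $v''=A(Bv-v')$. The value of $(v,v')$ at $x_c$ is
$(0,|c-1|)$ if $\eps=1$ and $(|c-1|,0)$ if $\eps=0$. So $v$ is initially
positive; let $(x_c,T)\subset(x_c,T_c)$ be the largest interval on which it
remains so. On this interval, $v''>0$ wherever $v'\le0$.

Suppose that $v'(y)\le0$ for some $y\in(x_c,T)$. Then $v''(y)>0$, and
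$v'(x_c)\ge0$, so $v'$ attains a negative minimum over $[x_c,y]$ at an interior
point. There $v''=0$, a contradiction. Hence $v'>0$ on $(x_c,T)$, which forces
$T=T_c$.

Now let $T_c=\infty$. Note that $x_c<1$, and choose
$0<\delta<\min\{v(1),v'(1)\}$. At a first point $y>1$ with $v'(y)=\delta$ we
would have $v''(y)\le0$. But $B\ge1$ there, so
$v''(y)\ge A\,(v(1)-\delta)>0$.
\end{proof}

\subsection{Asymptotic behaviour}

\begin{prop}\label{prop:below}
If $c<1$, then $T_c<\infty$, the radial distance to $x=T_c$ is finite, and
$\phi\to-\infty$ as $x\to T_c$.
\end{prop}

\begin{proof}
If $T_c=\infty$, Proposition~\ref{prop:max} gives $P\le(1-\delta)x+C$ for
$x\geq1$, which contradicts $P>Q\ge x-1$. So $T_c<\infty$. Since $0<P'<1$, the
radial distance is finite and $P$ has a finite limit at $T_c$. If the limit of
$D$ were positive, \eqref{eq:master} would bound $(\log P')'$ near $T_c$, and
$P$ would continue admissibly past $T_c$. Hence $D\to0$, and
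$e^{4\phi}=P'D/(NV^2)\to0$.
\end{proof}

\begin{prop}\label{prop:above}
If $c>1$, then $T_c=\infty$, and the solution is forward complete and
asymptotic to $(\omega_\Cone,\Omega_\Cone,\phi_\infty)$ for some
$\phi_\infty\in\R$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:max} and \eqref{eq:Qbounds}, $P'>1\ge|Q'|$. So $P+Q$
and $P-Q$ increase, and \eqref{eq:master} gives $(\log P')'<2h$. Thus $P$ can
neither blow up nor cease to be admissible at finite $x$, and $T_c=\infty$.
Forward completeness follows from $P'>1$.

Proposition~\ref{prop:max} now gives $P\ge(1+\delta)x-C$. Hence
$D\ge\delta x^2$ for large $x$, and $\phi'\to0$ by \eqref{eq:phi}. The
definition of $\phi$ can be written as
\begin{equation}\label{eq:MA}
\bigl(1-Q^2/P^2\bigr)\,(P^3)'=3NV^2e^{4\phi},
\end{equation}
and the right-hand side is $e^{2x+o(x)}$. So $P\ge e^{x/3}$ for large $x$. Then
$\phi'$ is integrable, and $\phi$ has a finite limit $\phi_\infty$. Integrating
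\eqref{eq:MA} gives $P\sim\ell e^{2x/3}$, where
$\ell^3=\frac38Ne^{4\phi_\infty}$.

It remains to record the rate. Put $\mathcal E=x^2e^{-4x/3}$. We now know that
$Q^2/P^2$ and $\phi-\phi_\infty$ are $O(\mathcal E)$, so a second integration
of \eqref{eq:MA} gives
\[
P=\ell e^{2x/3}\bigl(1+O(\mathcal E)\bigr),\qquad
P'=\tfrac23\ell e^{2x/3}\bigl(1+O(\mathcal E)\bigr).
\]
By \eqref{eq:phi} and \eqref{eq:MA}, the pair $z=(Pe^{-2x/3},\phi)$ solves a
system $z'=F(z)+G(x,z)$, where $F$ is smooth, $F(\ell,\phi_\infty)=0$, and $G$
and all its derivatives are $O(\mathcal E)$ near $z=(\ell,\phi_\infty)$. By
induction, all $x$-derivatives of $z$ are $O(\mathcal E)$.

Identify the end with that of the cone by
$\frac23r^2=|\alpha'|\,\ell e^{2x/3}$. Then $Q/P=O(r^{-2}\log r)$ and
$t=O(r^{-3})$, and the same bounds hold after applying any power of
$r\partial_r=3\partial_x$. Comparing \eqref{eq:diagonal} with \eqref{eq:cone}
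gives Definition~\ref{def:ends}(iii).
\end{proof}

\subsection{Comparison of two solutions}

\begin{prop}\label{prop:order}
Let $c>\bar c>1$, and mark with a bar the quantities attached to $\bar c$. Then
$\phi-\bar\phi$ is positive on $(x_{\bar c},\infty)$ and strictly increasing on
$\{Q>0\}$. In particular $\phi_\infty>\bar\phi_\infty$.
\end{prop}

\begin{proof}
We have $P>\bar P$ and $P'>\bar P'$ just to the right of $x_{\bar c}$. For
$\eps=1$ this is clear. For $\eps=0$ we have $x_c<x_{\bar c}$, so at
$x_{\bar c}$ we have $P>-Q=\bar P$ and $P'>1=\bar P'$.

Suppose there is a first later point where $P'=\bar P'$. There $P>\bar P$ and
$P''\le\bar P''$. But $P'\pm Q'>0$, so the right-hand side of \eqref{eq:master}
is strictly increasing in $P$, and $P''>\bar P''$. Thus both inequalities
persist. It follows that $e^{4(\phi-\bar\phi)}=P'D/(\bar P'\bar D)>1$, and that
$(\phi-\bar\phi)'=QQ'(\bar D^{-1}-D^{-1})$ is positive where $Q>0$.
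\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:B}}

For Theorem~\ref{thm:A}, take $\eps=1$ and $c=e^{4(p-p_*)/3}$, so that
$c^3/N=e^{4p}$. Part (i) follows from Propositions~\ref{prop:ODE}
and~\ref{prop:local1}.

For Theorem~\ref{thm:B}, take $\eps=0$, $c=e^q$ and
\[
x=3\log r+1+\frac{2b}{3\alpha'},\qquad \kappa=\tfrac49e^{-1-2b/(3\alpha')},
\qquad \sigma=3\alpha'(\log r)\,\beta_0 .
\]
Then $\kappa\Psi=\Omega_\Cone$, the level $x=x_c$ is $r=R(q)$, and
\[
\omega-\sigma=\tfrac12|\alpha'|\,d(P\eta)+\tfrac23b\,\beta_0
\]
is closed with class $b$. Part (i) follows from Propositions~\ref{prop:ODE}
and~\ref{prop:local0}.

In both theorems, parts (ii), (iii) and (iv) are the cases $c>1$, $c=1$ and
$c<1$. They follow respectively from Propositions~\ref{prop:above}
and~\ref{prop:order}, from Lemma~\ref{lem:CVMN}, and from
Proposition~\ref{prop:below}. When $\eps=1$, forward completeness is
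completeness, because the sets $\{x\le\mathrm{const}\}$ are compact. \qed

\subsection{The Bismut connection}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use two classical facts. First, the first two equations in \eqref{eq:IIB}
make $(\omega,\Omega)$ parallel for the Bismut connection \cite{Strominger}, so
the holonomy lies in $\SU(3)$. Second, a cone over a compact manifold is flat
or locally irreducible \cite{Gallot}. The conifold is Ricci-flat and K\"ahler,
and it is not flat since its link is $S^2\times S^3$. By Berger's list
\cite[Chapter~10]{Besse} its holonomy algebra is $\mathfrak{su}(3)$.

By the Ambrose--Singer theorem we can choose eight curvature endomorphisms of
the cone that are linearly independent after parallel transport along eight
paths to a base point. Pull our solution back by large dilations of the cone
and rescale. By Proposition~\ref{prop:above}, the resulting Bismut connections
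converge smoothly near these paths to the Levi-Civita connection of the cone.
Linear independence is an open condition, so the Bismut holonomy has dimension
$8$ and equals $\SU(3)$.

The identity $d\omega^2=2d\phi\wedge\omega^2$ determines $d\phi$. Hence
$\sup\phi-\inf\phi$ is a homothety invariant of the Hermitian manifold. It
equals $p-\phi_\infty$ by \eqref{eq:phi}, and this is strictly decreasing in
$p$ by Proposition~\ref{prop:order}.
\end{proof}

\end{document}
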